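\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Classification of blow-up for the integrable nonlocal nonlinear
Schr\"odinger equation with step-like initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the finite-time singularities of solutions of the nonlocal
nonlinear Schr\"odinger equation
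$iq_t(x,t)+q_{xx}(x,t)\pm2q^2(x,t)\bar q(-x,t)=0$ whose initial data tend to
$0$ as $x\to-\infty$ and to $A\ge0$ as $x\to\infty$. Nothing is assumed about
the size of the data or the zeros of the spectral functions. If the datum is a
compactly supported $L^2$ perturbation of a step and the solution blows up at
time $T$, then it does so at finitely many points. Near each of them the
rescaled solution converges to a ratio of generalized Hermite polynomials,
labelled by two positive integers. Moreover,
$\|q(\cdot,t)\|_\infty\sim c(T-t)^{-\ell/2}$ with an integer $\ell\ge2$. For
Schwartz perturbations of a smooth step the same holds, unless the norm grows
faster than every power. In this class all the profiles and all $\ell\ge2$
occur, and generic blow-up is the passage of simple poles through the real
axis, with $\ell=2$. The proof rests on the fact that every singularity is
removed by a Schlesinger transformation of the associated Riemann--Hilbert
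problem.
\end{abstract}

\section{Introduction}

This paper describes how solutions of the integrable nonlocal nonlinear
Schr\"odinger (NNLS) equation break down. The Cauchy problem in question is
\begin{subequations}\label{cp}
\begin{align}
&iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0,
\qquad x\in\R,\ t>0,\label{nnls}\\
&q(x,0)=q_0(x),\qquad
q_0(x)\to\begin{cases}0,&x\to-\infty,\\A,&x\to\infty.\end{cases}
\end{align}
\end{subequations}
Here $\sigma=1$ in the focusing case and $\sigma=-1$ in the defocusing case.
The constant $A\ge0$ is arbitrary, so decaying data are included.

Ablowitz and Musslimani \cite{AM13} obtained \eqref{nnls} by imposing
$r(x,t)=-\sigma\bar q(-x,t)$ on the system
\begin{equation}\label{akns}
iq_t+q_{xx}-2q^2r=0,\qquad ir_t-r_{xx}+2r^2q=0,
\end{equation}
and they developed its inverse scattering transform in \cite{AM16}. For
step-like data, Rybalko and Shepelsky found a Riemann--Hilbert (RH)
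representation of the solution. Using the Deift--Zhou method \cite{DZ}, they
computed the long-time asymptotics for data close to a step at the origin
\cite{RS1} and to a shifted step \cite{RS2}; see \cite{RST} for an oscillating
step. The asymptotic theorem of \cite{RS2} takes the existence of the solution
as a hypothesis.

This hypothesis can fail, since the conservation laws of \eqref{nnls} control
no norm. Explicit solitons become infinite in finite time \cite{AM13,AM16}, and
they may be arbitrarily small in $H^1$ \cite{G}. For $A=0$, global existence is
known for small data in weighted spaces \cite{ZF,RS3}. The work closest to ours
is \cite{RS3}, where small perturbations of decaying multisoliton solutions are
continued past their singularities. It is natural to ask where a general
solution can blow up, how fast, and with what profile. For other Schr\"odinger
equations such questions have been answered near the ground state \cite{MR} or
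within the class of finite-gap solutions \cite{CL}. For \eqref{nnls} we know of
no earlier answer except for explicit solutions.

We answer these questions for large data, with no assumptions on eigenvalues,
spectral singularities or the winding of the spectral functions. Suppose that
$q_0$ differs from a step by a compactly supported $L^2$ function, as the
shifted steps of \cite{RS2} do, and that the solution blows up at time $T$.
Theorem \ref{main} shows that there are finitely many blow-up points. Each of
them has a \emph{type} $(m,n)$, with integers $m,n\ge1$, and at such a point
$x_0$
\[
q(x,T)\sim C(x-x_0)^{n-m-1},\qquad
\sigma q(x,T)\bar q(-x,T)\sim-\frac{mn}{(x-x_0)^2}.
\]
On the scale $\sqrt{T-t}$ the solution approaches a rational function which, up
to the factor $C$, depends only on the type. The rate is quantized:
$\|q(\cdot,t)\|_\infty\sim c(T-t)^{-\ell/2}$ with an integer $\ell\ge2$. In
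particular, the rate $(T-t)^{-1/2}$ suggested by scaling never occurs. For
Schwartz perturbations of a smooth step, the only other possibility is growth
faster than every power. In that class all types and all $\ell\ge2$ are realized
(Theorem \ref{exist}), and blow-up of type $(1,1)$ with $\ell=2$ is stable and
generic (Theorem \ref{generic}).

Several of our tools are known. A large circle in the RH problem removes the
need for spectral assumptions \cite{Z89,BM}. Schur polynomials are the leading
terms of tau functions at their zeros \cite{SW}. Singularities of isospectral
scalar operators can be regularized by B\"acklund transformations \cite{AvM}.
Iterated Schlesinger (Toda) transformations are given by Hankel determinants
\cite{KMNOY,KMO}. Local holomorphic solutions of soliton equations extend
meromorphically in $x$ \cite{D}. Our main step is to show that \emph{every}
singularity of a solution of \eqref{cp} in the classes above, analytic or not,
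is locally a Schlesinger transform of a smooth solution of \eqref{akns}. The
blow-up can then be read from the Taylor series of that smooth solution.

In Section 2 we set up an RH problem for arbitrary data and show that blow-up
takes place exactly where this problem has no solution. Section 3 contains the
local analysis at such points, followed by the statements and proofs of the
three theorems.

\section{Inverse scattering and the Riemann--Hilbert problem}

\subsection{Direct scattering}

Fix $\chi\in C^\infty(\R)$ with $\chi=0$ for $x\le-1$ and $\chi=1$ for $x\ge1$.
We use three classes of data:
\begin{itemize}
\item $q_0\in\cS$ if $q_0-A\chi$ is a Schwartz function ($\cS$ carries the
Schwartz topology);
\item $q_0\in\cE$ if $e^{a|x|}(q_0-A\chi)\in L^2$ for some $a>0$;
\item $q_0\in\cC$ if $q_0-A\chi$ is in $L^2$ and has compact support.
\end{itemize}
They lie in the affine space $\cY=\{q_0:(1+x^2)(q_0-A\chi)\in L^2\}$, in which
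$\cS$ is dense.

The function $f=q-A\chi$ solves a Schr\"odinger equation with a smooth
compactly supported source. Its nonlinearity is a cubic polynomial in $f(x)$
and $\bar f(-x)$, whose coefficients are bounded with all their derivatives.
Reflection preserves Lebesgue norms, so the usual Strichartz argument
\cite{Caz} gives a unique maximal solution
$f\in C([0,T);L^2)\cap L^4_{\rm loc}([0,T);L^\infty)$. It depends continuously
on the datum on compact subintervals of $[0,T)$, and it stays in the Schwartz
class if it starts there. If $T<\infty$, then $\|f(\cdot,t)\|_2\to\infty$, so
by Gronwall's inequality $q$ is unbounded on $\R\times[T/2,T)$. In this case we
define the \emph{blow-up set}
\[
K=\{x_0:\ |q(x,t)|+|q(-x,t)|\text{ is unbounded as }(x,t)\to(x_0,T),\ t<T\}.
\]

The Lax pair of \eqref{akns} is $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, where
\begin{equation}\label{lax}
U=-ik\sigma_3+Q,\qquad V=-2ik^2\sigma_3+2kQ+i\sigma_3(Q_x-Q^2),\qquad
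Q=\mat0qr0 .
\end{equation}
We call $Q$, or $(q,r)$, the potential, and we write
\[
\theta=kx+2k^2t,\qquad \lambda=2ik,\qquad
N_-=\mat10{\sigma A/\lambda}1,\qquad N_+=\mat1{A/\lambda}01 .
\]
As in \cite{RS1,RS2}, let $\Psi_j(x,k)e^{-ikx\sigma_3}$ be the solutions of the
$x$-equation at $t=0$ such that $\Psi_1\to N_-$ as $x\to-\infty$ and
$\Psi_2\to N_+$ as $x\to\infty$. For real $k\ne0$ define the spectral functions
by
\[
\Psi_1=\Psi_2e^{-ikx\sigma_3}\mat{a_1}{-b_2}{b_1}{a_2}e^{ikx\sigma_3},
\qquad r_j=\frac{b_j}{a_j}.
\]
With superscripts denoting columns, put
\[
M_0=\bigl(\Psi_1^{(1)}/a_1,\ \Psi_2^{(2)}\bigr)\ \text{ for }\Im k>0,\qquad
M_0=\bigl(\Psi_2^{(1)},\ \Psi_1^{(2)}/a_2\bigr)\ \text{ for }\Im k<0.
\]
These objects will be used for large $|k|$ only.

\begin{proposition}\label{direct}
Let $q_0\in\cY$. There is $R>2$, the same for all data near $q_0$, such that
for $|k|\ge R-1$ we have $|a_j|\ge\frac12$ in the closed half-plane of $a_j$
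and $|r_j|\le\frac14$ on the real axis. Let $D=\{|k|>R\}\setminus\R$.
\begin{enumerate}[(i)]
\item On $\R\setminus(1-R,R-1)$ the functions $r_j$ depend continuously on
$q_0$ in $L^2\cap L^\infty$, and their $H^1$ norms are locally bounded. For
$q_0\in\cS$ they are of Schwartz class there and depend continuously on
$q_0\in\cS$ in that class.
\item $M_0$ has determinant $1$, is holomorphic in $D$, is continuous in $q_0$,
and tends to $I$ as $k\to\infty$. Uniformly on compact subsets of $\cY$, it is
bounded on $\R\times D$, and $M_0(x,k)\to N_+(k)$ as $x\to\infty$ for each
$k\in D$.
\item If $q_0\in\cE$, the $b_j$ extend holomorphically to
$\{|\Im k|\le h,\ |k|\ge1\}$ for some $h>0$. If $q_0\in\cC$, they extend to
$\{|k|\ge1\}$. In both cases $|b_j|\le Ce^{C|\Im k|}$.
\end{enumerate}
\end{proposition}

These are the standard consequences of the Neumann series for the Jost
solutions \cite{BC,Z98,RS1}. The step does not affect them. Indeed, on the
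half-line $\pm x>0$, conjugation by $N_\pm$ replaces $Q$ by
$N_\pm^{-1}(Q-Q(\pm\infty))N_\pm$. This is the decaying potential
$Q-Q(\pm\infty)$ plus equally decaying terms with factors $k^{-1}$ and
$k^{-2}$.

Fix $x_*\in\R$ and put $F(k)=M_0(x_*,k)e^{-ikx_*\sigma_3}$. A change of $x_*$
multiplies $F$ on the left by an entire matrix of determinant $1$. For real
$|k|>R$ we have $F_+=F_-J_0$, where
\begin{equation}\label{J0}
J_0=\mat1{r_2}01\mat10{r_1}1
=\mat10{a_2b_1}1(1+r_1r_2)^{\sigma_3}\mat1{a_1b_2}01 .
\end{equation}
Let $X^\sharp(x,t,k)=\Lambda\overline{X(-x,t,-\bar k)}\Lambda^{-1}$ with
$\Lambda=\left(\begin{smallmatrix}0&1\\\sigma&0\end{smallmatrix}\right)$. The
nonlocal reduction reads $Q^\sharp=-Q$. It gives $\Psi_1^\sharp=\Psi_2$, and
hence
\begin{equation}\label{sym}
F^\sharp=E_*Fg^{\sigma_3},
\end{equation}
where $E_*$ is entire, $g=a_1$ for $\Im k>0$, and $g=1/a_2$ for $\Im k<0$.

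\subsection{The basic Riemann--Hilbert problem}

Multiply $r_j$ by a smooth cutoff with values in $[0,1]$, equal to $0$ for
$|k|\le R-1$ and to $1$ for $|k|\ge R$. Call the result $\tilde r_j$, and put
\[
w_-=\mat0{\tilde r_2e^{-2i\theta}}00,\qquad
w_+=\mat00{\tilde r_1e^{2i\theta}}0 .
\]
Let $C_\pm$ be the boundary values of the Cauchy integral on $\R$. The operator
in the equation $\mu=I+C_+(\mu w_-)+C_-(\mu w_+)$ has norm at most $\frac12$ in
$L^2$. So for all real $x,t$ the matrix
\begin{equation}\label{tM}
\tilde M(x,t,k)=I+\frac1{2\pi i}\int_\R\frac{\mu(w_-+w_+)}{\zeta-k}\,d\zeta
\end{equation}
solves the RH problem with jump $(I+w_-)(I+w_+)$. It has determinant $1$, and
\begin{equation}\label{tMest}
\|\mu-I\|_2\le2\|C_+w_-+C_-w_+\|_2,\qquad |\tilde M-I|\le C|\Im k|^{-1/2}.
\end{equation}
By \eqref{J0}, the matrix
\begin{equation}\label{gamma}
\gamma(x,t,k)=\tilde M(x,t,k)e^{-i\theta\sigma_3}F(k)^{-1}
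\end{equation}
has no jump, so it is holomorphic in $|k|>R$. The bound in \eqref{tMest} is
locally integrable in the plane. By the mean value inequality, $\gamma$ is
therefore locally bounded, locally uniformly in $(q_0,x,t)$. By Vitali's
theorem it depends continuously on $(q_0,x,t)$.

\begin{description}
\item[Basic Riemann--Hilbert Problem:] Given $(x,t)$, find a matrix $P$,
holomorphic in $|k|>R$ with $P(\infty)=I$, and an entire matrix $E$ such that
$E=P\gamma$.
\end{description}

By Liouville's theorem, a solution is unique and $\det P=\det E=1$. We call
$(x,t)$ \emph{regular} if a solution exists and \emph{singular} otherwise. Two
facts about such factorizations will be used repeatedly.
\begin{description}
\item[(F1)] If $\gamma$ has a factorization, then so does every $\gamma'$ close
to $\gamma$ on an annulus, and the factors depend holomorphically on $\gamma'$.
This is the small norm theorem applied to $P\gamma'E^{-1}$.
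\item[(F2)] If $\gamma_n\to\gamma$ and the $\gamma_n$ have factorizations with
$E_n$ bounded on $|k|\le R+2$, then $\gamma$ has a factorization. This is
Montel's theorem.
\end{description}

Let $W=I+W^{[1]}k^{-1}+\dots$ be a formal series of determinant $1$ whose
coefficients are smooth in $(x,t)$. We call it a \emph{wave series} if
\begin{equation}\label{wave}
W_xW^{-1}-ikW\sigma_3W^{-1}\quad\text{and}\quad
W_tW^{-1}-2ik^2W\sigma_3W^{-1}
\end{equation}
contain no negative powers of $k$. By the standard dressing computation
\cite{FT}, they are then the matrices \eqref{lax} with the potential
$Q=i[\sigma_3,W^{[1]}]$, and this potential solves \eqref{akns}. A
\emph{dressing pair} $(\tilde W,\gamma)$ consists of a wave series $\tilde W$
and a smooth solution $\gamma$ of its Lax pair which has determinant $1$ and is
holomorphic in $k$ outside a fixed disc. Near a regular point of such a pair,
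the matrices \eqref{wave} for $W=P\tilde W$ are the Laurent series of the
entire functions $E_xE^{-1}$ and $E_tE^{-1}$. Thus $W$ is a wave series, and
$E$ solves the Lax pair with the potential
\begin{equation}\label{rec}
Q=\tilde Q+i[\sigma_3,P^{[1]}],
\end{equation}
where $\tilde Q$ is the potential of $\tilde W$.

Let $q_0\in\cS$. Differentiating the equation for $\mu$ shows that
$\mu(w_-+w_+)$ is a Schwartz function of $k$, smooth in $(x,t)$. So $\tilde M$
has a complete asymptotic expansion $\tilde W$ as $k\to\infty$, uniformly in
$D$ and locally uniformly in $(x,t)$. The jump of
$\tilde Me^{-i\theta\sigma_3}$ is independent of $(x,t)$, so
$(\tilde W,\gamma)$ is a dressing pair on $\R^2$. The same differentiation
shows that $\tilde Q$ is bounded on $\R^2$ together with all its derivatives.

\subsection{Singular points and blow-up}

For the data in $\cE$, which need not be continuous, a dressing pair is
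obtained by deforming the contour.

\begin{proposition}\label{smoothing}
Let $q_0\in\cE$ and $t_0>0$. Near any point $(x_0,t_0)$ there is a dressing
pair $(\hat W,\hat\gamma)$ with the same regular points and the same entire
factors as \eqref{gamma}. It is analytic in $x$. If $q_0\in\cC$, it is analytic
in $(x,t)$.
\end{proposition}

\begin{proof}
Take the region $0<|\Im k|<h$ if $q_0\in\cE\setminus\cC$, and the region
$0<|\Im k|<|\Re k|$ if $q_0\in\cC$. In its parts in the first, second, third
and fourth quadrants let $G$ equal, respectively,
\[
\mat10{-r_1}1,\qquad\mat1{-a_1b_2}01,\qquad\mat10{a_2b_1}1,\qquad\mat1{r_2}01,
\]
and let $G=I$ elsewhere. Put
\[
\delta(k)=\exp\left\{\frac1{2\pi i}\int_{-\infty}^0
\frac{\ln(1+\tilde r_1\tilde r_2)}{\zeta-k}\,d\zeta\right\}.
\]
The functions $\delta^{\pm1}$ are bounded because $\tilde r_j\in H^1$. By
\eqref{J0}, the only jumps of $\hat F=FG\delta^{-\sigma_3}$ in $|k|>R$ lie on
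the four nonreal half-lines bounding the region, and they are triangular.

After conjugation by $e^{-i\theta\sigma_3}$ these jumps tend to $I$
exponentially as $k\to\infty$. This is uniform for complex $x$ near $x_0$ and
real $t$ near $t_0$. For $q_0\in\cC$ the decay is Gaussian, and $t$ may be
complex as well. Keep the jumps only on $|k|>R'$, with $R'$ large. We obtain a
small norm RH problem, whose solution $\hat M$ is smooth in $(x,t)$ and has the
stated analyticity. Its expansion $\hat W$ as $k\to i\infty$ and the matrix
$\hat\gamma=\hat Me^{-i\theta\sigma_3}\hat F^{-1}$ form a dressing pair.

For real $(x,t)$ the matrix
\[
\hat\gamma\gamma^{-1}=\hat M\delta^{\sigma_3}
\bigl(e^{-i\theta\sigma_3}G^{-1}e^{i\theta\sigma_3}\bigr)\tilde M^{-1}
\]
is holomorphic in $|k|>R'$. Its two middle factors are bounded, so its averages
over unit discs are bounded for large $k$. It tends to $I$ as $k\to i\infty$.
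Hence it is holomorphic at $\infty$ with value $I$, and the two factorization
problems are equivalent.
\end{proof}

The next estimate shows that the local $L^2$ norm of the potential controls the
entire factor.

\begin{proposition}\label{mass}
Let $\Phi\not\equiv0$ solve the Lax pair on a bounded rectangle
$I_0\times[t_1,t_2)$, with a smooth potential satisfying
$\|Q(\cdot,t)\|_{L^2(I_0)}\le B$, and let $|k|\le R+2$. Then the ratio of the
values of $|\Phi|$ at any two points is bounded in terms of $B$, $R$ and the
rectangle.
\end{proposition}

\begin{proof}
Gronwall's inequality in $x$ compares points with the same $t$. It also gives a
subinterval, independent of $Q$ and $t$, on which
$|\Phi(x,t)-\Phi(x',t)|\le\frac12|\Phi(x',t)|$. Take a smooth $\phi\ge0$
supported there with integral $1$. Then $Z(t)=\int\phi\Phi\,dx$ is comparable
in norm to $\Phi$. In $Z'=\int\phi V\Phi\,dx$, integrate the term with $Q_x$ by
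parts and use $\Phi_x=U\Phi$. The result is at most quadratic in $Q$ and
contains no derivative of $Q$. Hence $|Z'|\le C|Z|$.
\end{proof}

\begin{proposition}\label{global}
Let $q_0\in\cS\cup\cE$.
\begin{enumerate}[(i)]
\item For $t$ in a bounded interval there is $X$ such that all points with
$x\ge X$ are regular, with $P$ uniformly bounded on $|k|=R+1$. The same $X$ and
the same bound serve for all data near $q_0$ in $\cY$.
\item All points with $0<t<T$ are regular. There $q$ is smooth and $E$ solves
its Lax pair.
\item If $T<\infty$, then $K=\{x:(x,T)\text{ is singular}\}$. This set is
nonempty and compact, and $q$ is bounded on $(\R\setminus O)\times[T/2,T)$ for
every open $O\supset K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Taking $x_*=x$ does not change $P$, and it replaces $\gamma$ by
$\tilde Me^{-2ik^2t\sigma_3}M_0(x,k)^{-1}$. Consider a sequence along which
$x\to\infty$ while $t$ and the data converge. Then $C_+w_-$ and $C_-w_+$ tend
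to $0$ in $L^2$, and $w_\pm\to0$ weakly. By \eqref{tM} and \eqref{tMest},
$\tilde M\to I$ off the real axis. By Proposition \ref{direct}(ii) and Vitali's
theorem, our matrix tends to $e^{-2ik^2t\sigma_3}N_+^{-1}$ locally uniformly in
$|k|>R$. The limit has a factorization with $P=N_+$, because
$N_+e^{-2ik^2t\sigma_3}N_+^{-1}$ is entire. Now apply (F1).

(ii) For $q_0\in\cS$, form $M(x,t,k)$ from the Jost solutions at time $t$ in
the same way as $M_0$. Then $Me^{-i\theta\sigma_3}$ solves the Lax pair
\cite{RS1,RS2}. So $E=Me^{-i\theta\sigma_3}F^{-1}$ is the solution with
$E(x_*,0,k)=I$, which is entire, and we take $P=M\tilde M^{-1}$.

For $q_0\in\cE$, approximate $q_0$ in $\cY$ by data from $\cS$. The potentials
converge in $C([0,t];L^2_{\rm loc})$. Proposition \ref{mass} bounds the entire
factors at $(x,t)$, and (F2) shows that $(x,t)$ is regular. By (F1) the factors
converge, so $E_x=UE$ passes to the limit. Hence $Q$ coincides with the smooth
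potential \eqref{rec} provided by Proposition \ref{smoothing}.

(iii) For data in $\cS$, \eqref{tM} and the free dispersive estimate give
\[
|\tilde Q|\le C\Bigl|\int(w_-+w_+)\,dk\Bigr|+C\|\mu-I\|_2\|w_-+w_+\|_2
\le C'(1+t^{-1/2}),
\]
where $C'$ depends only on the norms $\|\tilde r_j\|_{H^1}$. By (i),
\eqref{rec} and approximation, $q$ and $r$ are bounded for $x\ge X$,
$T/2\le t<T$. By the reduction they are bounded for $x\le-X$ as well.

If $(x,T)$ is regular, then $Q$ extends smoothly to a neighborhood of it, so
$x\notin K$. If $x\notin K$, Proposition \ref{mass} bounds $E(x,t,\cdot)$ as
$t\uparrow T$, and $(x,T)$ is regular by (F2). The remaining assertions follow
by compactness and from the unboundedness of $q$.
\end{proof}

\section{The blow-up asymptotics}

We now study a dressing pair near a singular point $(x_0,t_0)$. On the regular
set, $(q,r)$ denotes the potential \eqref{rec}.

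\subsection{Schlesinger transformations}

For a smooth solution $(u,v)$ of \eqref{akns} define
\begin{equation}\label{hankel}
u_0=u,\quad u_{l+1}=\partial_xu_l-v\sum_{a+b=l-1}u_au_b,\qquad
\Delta_0=1,\quad\Delta_l=\det(u_{a+b})_{a,b=0}^{l-1}.
\end{equation}
The following is the determinant formula of \cite{KMNOY,KMO}. We also need the
solvability criterion, so we derive both from the problem for orthogonal
polynomials of \cite{FIK}.

\begin{proposition}\label{pade}
Let $W$ be a wave series with potential $(u,v)$, and let $l\ge1$. At a given
point, a polynomial matrix $\Pi(k)$ such that
$W'=\Pi W\lambda^{-l\sigma_3}=I+O(k^{-1})$ exists if and only if
$\Delta_l\ne0$. It is unique and has degree $l$, and the coefficients of
$\Delta_l\Pi$ are polynomials in the $u_a$. Where $\Delta_l\neq0$, $W'$ is a
wave series with potential $(\Delta_{l+1}/\Delta_l,\,-\Delta_{l-1}/\Delta_l)$.
\end{proposition}

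\begin{proof}
Necessarily $\det\Pi=1$. The quotient of two such matrices is a polynomial of
the form $I+O(k^{-1})$, so $\Pi$ is unique.

The series $\omega=W_{12}/W_{22}$ satisfies
$\omega_x=-\lambda\omega+u-v\omega^2$. Hence
$\omega=\sum_{a\ge0}(-1)^au_a\lambda^{-a-1}$. Define a linear functional on
polynomials by $\mathcal L(\lambda^a)=(-1)^au_a$. The conditions on the second
column of $W'$ say that $-\Pi_{j2}$ is the polynomial part of $\Pi_{j1}\omega$
and that
\begin{equation}\label{orth}
\mathcal L(\lambda^a\Pi_{11})=0,\qquad
\mathcal L(\lambda^a\Pi_{21})=\delta_{a,l-1},\qquad0\le a<l.
\end{equation}
The conditions on the first column then say that $\Pi_{11}$ is monic of degree
$l$ in $\lambda$ and that $\deg\Pi_{21}<l$. Both linear systems \eqref{orth}
have determinant $\Delta_l$. Since a solution is unique, one exists exactly
when $\Delta_l\ne0$.

By Cramer's rule, $\mathcal L(\lambda^l\Pi_{11})=\Delta_{l+1}/\Delta_l$, and
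the coefficient of $\lambda^{l-1}$ in $\Pi_{21}$ is $\Delta_{l-1}/\Delta_l$.
These are the coefficients of $\lambda^{-1}$ in $W'_{12}$ and $W'_{21}$.
Finally, the matrices \eqref{wave} for $W'$ are the gauge transforms by $\Pi$
of those for $W$, so they are polynomials.
\end{proof}

Call an integer $j$ \emph{admissible} at $(x,t)$ if there is an entire matrix
$E_j$ such that $P_j=E_j\gamma^{-1}$ has at most a pole at $\infty$ and
\begin{equation}\label{adm}
W_j:=P_j\tilde W\lambda^{-j\sigma_3}=I+O(k^{-1}).
\end{equation}
Thus a point is regular if and only if $0$ is admissible. We shall use the
\emph{exchange} symmetry $(q,r,t)\to(r,q,-t)$ of \eqref{akns}. It acts on
dressing pairs by conjugation with
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ together with
$(k,t)\to(-k,-t)$, and it changes the sign of $j$.

\begin{proposition}\label{normal}
Let $(x_0,t_0)$ be a singular point of a dressing pair. After an exchange, if
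necessary, there are an integer $m\ge1$ and a neighborhood of the point in
which the following holds. The index $-m$ is admissible, and $W_{-m}$ is a wave
series with a smooth potential $(u,v)$. The singular set is $\{\Delta_m=0\}$,
and outside it
\begin{equation}\label{nf}
q=\frac{\Delta_{m+1}}{\Delta_m},\qquad r=-\frac{\Delta_{m-1}}{\Delta_m}.
\end{equation}
The function $u(\cdot,t_0)$ vanishes at $x_0$ to an order $p$ with
$m\le p\le\infty$. If the pair is analytic in $x$, or in $(x,t)$, then so is
$(u,v)$.
\end{proposition}

\begin{proof}
\emph{Some index is admissible.} By Birkhoff's theorem \cite[Ch.~8]{PS},
$\gamma(x_0,t_0,\cdot)$ is the product of a matrix holomorphic and invertible
outside a circle (including $\infty$), a diagonal matrix of integer powers of
$k$, and a matrix $E$ holomorphic and invertible inside the circle. This
identity continues $E$ to an entire function. Its determinant has no zeros and
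grows polynomially, so we may take it to be $1$. Then $E\gamma^{-1}\tilde W$ is
a matrix of formal Laurent series in $k^{-1}$ with determinant $1$. We reduce
it to the form \eqref{adm} by polynomial row operations, which keep $E$ entire.

Denote its rows by $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$. Let $\deg$ be
the highest power of $k$, with $\deg0=-\infty$. For $i\ge1$, as long as
$\beta_i\ne0$, subtract a polynomial multiple of row $i$ from row $i-1$ to get
a row $(\alpha_{i+1},\beta_{i+1})$ with $\deg\beta_{i+1}<\deg\beta_i$. At each
stage $\alpha_{i+1}\beta_i-\alpha_i\beta_{i+1}=\pm1$. We claim that we can
reach
\begin{equation}\label{degs}
\deg\beta_{i+1}<\deg\beta_i,\qquad\deg\alpha_i<\deg\alpha_{i+1}.
\end{equation}
If some $\beta_{i+1}$ is zero, subtract a polynomial multiple of row $i+1$ from
row $i$ to lower $\deg\alpha_i$. Otherwise $\deg\beta_i\to-\infty$. The
determinant relation then forces $\deg\alpha_i$ to be unbounded above, so it
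increases at some step $i\ge1$. This proves the claim. By \eqref{degs} and the
determinant relation, $\deg\alpha_{i+1}=-\deg\beta_i=:j$. The rows $i+1$ and
$i$, multiplied by suitable constants, now give \eqref{adm}.

\emph{Admissibility is an open condition.} Let $\tilde W'$ be the sum of the
terms of $\tilde W$ of order at most $2|j|$ in $k^{-1}$. Replacing $\tilde W$
by $\tilde W'$ does not change condition \eqref{adm}. So $j$ is admissible
exactly when $\lambda^{j\sigma_3}(\tilde W')^{-1}\gamma$ has a factorization as
in the basic RH problem, outside a larger disc. By (F1), $j$ remains admissible
nearby, and $P_j$ is as smooth as the pair. The argument preceding \eqref{rec}
shows that $W_j$ is a wave series and that $E_j$ solves its Lax pair.

\emph{The normal form.} Since $j\neq0$, after an exchange some negative index
is admissible at $(x_0,t_0)$. Let $-m$ be the one closest to $0$. If $-m+l$ is
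admissible at a nearby point, then $E_{-m+l}E_{-m}^{-1}$ is entire with at most
a pole at $\infty$. It is therefore a polynomial $\Pi$ as in Proposition
\ref{pade}. Conversely, such a $\Pi$ gives $E_{-m+l}=\Pi E_{-m}$. Hence
\begin{equation}\label{crit}
-m+l\text{ is admissible}\iff\Delta_l\ne0\qquad(l\ge1).
\end{equation}
Taking $l=m$ gives the singular set and \eqref{nf}. By the choice of $m$,
$\Delta_1=\dots=\Delta_m=0$ at $(x_0,t_0)$. If $u_0=\dots=u_{l-2}=0$ at a
point, then $\Delta_l=\pm u_{l-1}^l$ there. So $u_0=\dots=u_{m-1}=0$ at
$(x_0,t_0)$. Each term of $u_l-\partial_x^lu$ contains a factor $\partial_x^au$
with $a\le l-2$. It follows that $p\ge m$.
\end{proof}

\begin{remark}\label{remsym}
For $q_0\in\cS$ the expansion of $\tilde M$ is uniform, so \eqref{adm} is
equivalent to
\begin{equation}\label{intrinsic}
E_jFe^{i\theta\sigma_3}\lambda^{-j\sigma_3}\to I,\qquad k\to\infty,\ k\in D.
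\end{equation}
Apply $\sharp$ and use \eqref{sym}. We find that $j$ is admissible at $(x,t)$
if and only if $-j$ is admissible at $(-x,t)$, and that $E_{-j}=E_j^\sharp E_*$.
In particular, the potential \eqref{rec} satisfies the nonlocal reduction on
the whole regular set.
\end{remark}

\subsection{The local profiles}

Define polynomials $h_l(y,s)$ by
$\sum_lh_lz^l=e^{zy+iz^2s}$, with $h_l=0$ for $l<0$. They solve
$ih_s+h_{yy}=0$, and $\partial_yh_l=h_{l-1}$. For $m,n\ge0$ put
\[
H_{m,n}(y,s)=\prod_{a=0}^{m-1}\frac{(n+a)!}{a!}\cdot
\det(h_{n-a+b})_{a,b=1}^m .
\]
The determinant is the Schur polynomial of an $m\times n$ rectangle. It is
homogeneous of weight $mn$ when $y$ has weight $1$ and $s$ has weight $2$. The
hook formula and the dual Jacobi--Trudi formula \cite[Ch.~I]{Mac} give, for
real $y$ and $s$,
\begin{equation}\label{conj}
H_{m,n}(y,0)=y^{mn},\qquad H_{n,m}(y,s)=H_{m,n}(y,-s)=\overline{H_{m,n}(y,s)}.
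\end{equation}
For example, $H_{m,0}=H_{0,n}=1$, $H_{1,1}=y$, $H_{1,2}=y^2+2is$ and
$H_{2,2}=y^4-12s^2$. Up to scaling, these are the generalized Hermite
polynomials, which give rational solutions of the fourth Painlev\'e equation
\cite{NY} and of the NLS equation \cite{Cl}. We include short proofs of the
properties that we need; the first two are known from that theory.

\begin{proposition}\label{hermite}
Let $m,n\ge1$, $H=H_{m,n}$ and $H_\pm=H_{m\pm1,n\mp1}$.
\begin{enumerate}[(i)]
\item $mn\,H_+H_-=H_y^2-HH_{yy}$.
\item The complex roots of $H(\cdot,-1)$ are simple, and none of them is a root
of $H_\pm(\cdot,-1)$.
\item If $m=n$, then $H(\cdot,-1)$ has a real root.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $(u,v)=(h_{m+n-1},0)$ and $l\le m+n$, the determinant $\Delta_l$ is a
nonzero multiple of $H_{l,m+n-l}$. Jacobi's identity for Wronskians reads
$\Delta_{m+1}\Delta_{m-1}=\Delta_m\Delta_m''-(\Delta_m')^2$. The constant in
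(i) is found by setting $s=0$.

(ii) This pair has the wave series
$\left(\begin{smallmatrix}1&\omega\\0&1\end{smallmatrix}\right)$, with $\omega$
as in the proof of Proposition \ref{pade}. So \eqref{nf} is a rational solution
of \eqref{akns}, and $qr=-(\ln H)_{yy}$. Let $Y_*$ be a root of multiplicity
$\nu$, and let $\alpha,\beta$ be the orders of $q,r$ along the curve
$y=Y_*\sqrt{-s}$. Then $\alpha+\beta=-2$. The most singular terms in
\eqref{akns} give $\alpha(\alpha-1)=2\nu=\beta(\beta-1)$. Hence
$\alpha=\beta=-1$ and $\nu=1$. The last assertion follows from (i).

(iii) By \eqref{conj}, $H$ is real and $H_-=\overline{H_+}$. If $H(\cdot,-1)$
had no real root, (i) would show that $H_y/H$ is monotone on $\R$. This is
impossible, since $H_y/H$ tends to $0$ at both ends and is not identically
zero.
\end{proof}

Put $y=x-x_0$, $s=t-t_0$ and $\rho=|y|+|s|^{1/2}$. Write $O_d$ for a smooth
function whose Taylor series at $(x_0,t_0)$ contains only monomials of weight
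at least $d$; for $d\le0$ this is no condition. A function is \emph{flat} if
its Taylor series is zero.

We say that a singular point has \emph{type} $(m,n)$ if near it the singular
set is $\{\tau=0\}$ and
\begin{equation}\label{type}
\begin{gathered}
q=C\,\frac{\tau_+}{\tau},\qquad r=\frac{mn}{C}\,\frac{\tau_-}{\tau},\\
\tau=H_{m,n}+O_{mn+1},\qquad
\tau_\pm=H_{m\pm1,n\mp1}+O_{(m\pm1)(n\mp1)+1},
\end{gathered}
\end{equation}
with a constant $C\ne0$. The type is unique, because the values of $q$ and $r$
at $s=0$ determine $n-m$ and $mn$.

\begin{proposition}\label{taylor}
If $p<\infty$ in Proposition \ref{normal}, then the point has type $(m,n)$ with
$n=p+1-m$, and $\tau$ is a constant multiple of $\Delta_m$. Undoing an exchange
replaces $(m,n)$ by $(n,m)$. If $p=\infty$, then all the $u_l$ are flat.
\end{proposition}

\begin{proof}
We have $(i\partial_s+\partial_y^2)u=(2uv)u$. Regard $2uv$ as a given smooth
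coefficient. Then the part of weight $d$ in the Taylor series of $u$ is
determined by its value at $s=0$ and by the parts of weight at most $d-2$. So
$u$ is flat if $p=\infty$, and then so is every $u_l$. Otherwise
$u=ch_p+O_{p+1}$ with $c\ne0$.

In the latter case induction gives $u_l=ch_{p-l}+O_{p-l+1}$, because the sum in
the formula \eqref{hankel} for $u_{l+1}$ is $O_{2p-l+1}$. Hence $\Delta_l$
differs from the corresponding determinant for $(ch_p,0)$ by $O_{l(p+1-l)+1}$.
Take $l=m-1,m,m+1$ and use Proposition \ref{hermite}(i) to get \eqref{type}.
The statement about the exchange follows from \eqref{conj}.
\end{proof}

\subsection{Classification of blow-up}

\begin{theorem}\label{main}
Consider the Cauchy problem \eqref{cp} with $\sigma=\pm1$, $A\ge0$ and
$q_0\in\cS\cup\cE$, and suppose that the maximal existence time $T$ is finite.
Then $K$ is nonempty and compact, $q$ extends smoothly to $t=T$ outside $K$,
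and near each point of $K\times\{T\}$ the solution has the form \eqref{nf}, up
to an exchange. Moreover:
\begin{enumerate}[(i)]
\item As $t\uparrow T$, either
\begin{equation}\label{rate}
\|q(\cdot,t)\|_\infty=(c+o(1))(T-t)^{-\ell/2}
\quad\text{with $c>0$ and an integer $\ell\ge2$},
\end{equation}
or $(T-t)^N\|q(\cdot,t)\|_\infty\to\infty$ for every $N$. If $q_0\in\cC$, then
\eqref{rate} holds.
\item If \eqref{rate} holds, or if $q_0\in\cE$, then $K$ is finite and every
point $(x_0,T)$ with $x_0\in K$ has a type $(m,n)$. At such a point
\begin{equation}\label{profile}
(T-t)^{\frac{m-n+1}2}q\bigl(x_0+Y\sqrt{T-t},t\bigr)
=C\,\frac{H_{m+1,n-1}(Y,-1)}{H_{m,n}(Y,-1)}+O\bigl(\sqrt{T-t}\bigr),
\end{equation}
locally uniformly in $Y\in\R$ away from the roots of the denominator. As
$x\to x_0$,
\begin{equation}\label{final}
q(x,T)\sim C(x-x_0)^{n-m-1},\qquad
\sigma q(x,T)\bar q(-x,T)\sim-\frac{mn}{(x-x_0)^2}.
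\end{equation}
The point $(-x_0,T)$ has type $(n,m)$.
\item In all cases, if $0\in K$, then $\sigma=1$ and $(0,T)$ has a type
$(m,m)$, with $|C|=m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The opening assertions follow from Propositions \ref{smoothing}, \ref{global}
and \ref{normal}. At a point which has a type, \eqref{profile} and
\eqref{final} follow from \eqref{type}. Such a point is isolated in $K$, since
$\tau(x,T)\sim y^{mn}$.

\emph{Step 1: if $q_0\in\cE$, then $p<\infty$ at all points of $K$.} Locally
$K$ is the zero set of the real analytic function $\Delta_m(\cdot,T)$. Hence
the set of accumulation points of $K$ is both open and closed. It is bounded,
so it is empty. If $p=\infty$, then $u(\cdot,T)$ vanishes near $x_0$, and so
does $\Delta_m(\cdot,T)$. This is a contradiction.

\emph{Step 2: if $q_0\in\cS$ and $p=\infty$ at some $x_0\in K$, then the norm
grows faster than every power.} By Remark \ref{remsym} we may replace $x_0$ by
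$-x_0$, and thus assume that no exchange was made. Let
$B=1+\|q(\cdot,t)\|_\infty$, and choose $X\ge1$ with $K\subset(-X,X)$. The
matrix $M=P\tilde M$ is bounded at $x=\pm X$, uniformly for $T/2\le t<T$ and
$k=i\kappa$, $\kappa\ge R+1$. Its second column satisfies
\[
\partial_xM_{12}=2\kappa M_{12}+qM_{22},\qquad\partial_xM_{22}=rM_{12}.
\]
Integrate from $X$ to the left, and let $S$ be the supremum of $|M_{22}|$ on
$[-X,X]$. Then
\[
|M_{12}|\le Ce^{-2\kappa(X-x)}+\frac{BS}{2\kappa},\qquad
S\le C+\frac{CB}\kappa+\frac{XB^2}{\kappa}S .
\]
The first column is treated in the same way, starting from $-X$. So
$M(x_0,t,i\kappa)$ is uniformly bounded for $\kappa\ge\kappa_0:=C_0B^2$, where
$C_0$ is a large constant.

The polynomial of Proposition \ref{pade} with $l=m$ is
$\Pi=M(P_{-m}\tilde M)^{-1}$. By \eqref{adm}, the second factor is $O(|k|^m)$
uniformly near $(x_0,T)$. Hence $|\Pi(i\kappa)|\le C\kappa_0^m$ for
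$\kappa_0\le\kappa\le2\kappa_0$. As $\Pi$ has degree $m$, all its coefficients
are $O(\kappa_0^m)$. Now \eqref{orth} yields
\[
1=\mathcal L(\lambda^{m-1}\Pi_{21})\le CB^{2m}\max_{l\le2m-2}|u_l(x_0,t)|.
\]
The $u_l$ are flat, so $(T-t)^NB\to\infty$ for every $N$.

\emph{Step 3: the rate when $p<\infty$ at all points of $K$.} Now every point
has a type, so $K$ is finite. By \eqref{final} and the reduction, the type at
$-x_0$ is $(n,m)$ if the type at $x_0$ is $(m,n)$. Fix $x_0\in K$ and put
\[
\varepsilon=\sqrt{T-t},\qquad d=n-m-1,\qquad
\Theta(Y,\varepsilon)=\varepsilon^{-mn}\tau(x_0+\varepsilon Y,T-\varepsilon^2).
\]
The function $\Theta$ is smooth up to $\varepsilon=0$, where it equals
$H(Y,-1)$. It has no zeros for $\varepsilon>0$ by Proposition \ref{global}(ii).

Let $Y_*$ be a real root of $H(\cdot,-1)$. It is simple, so we may set
$\Theta_*=\Theta/\Theta_Y(Y_*,0)$. The equation $\Re\Theta_*=0$ defines a
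smooth curve $Y(\varepsilon)$ with $Y(0)=Y_*$. Put
$\psi(\varepsilon)=\Im\Theta_*(Y(\varepsilon),\varepsilon)$. Then $\psi(0)=0$,
$\psi(\varepsilon)\ne0$ for $\varepsilon>0$, and
\begin{equation}\label{psi}
|\Theta_*(Y,\varepsilon)|=(1+o(1))\,|Y-Y(\varepsilon)+i\psi(\varepsilon)|,
\qquad(Y,\varepsilon)\to(Y_*,0).
\end{equation}
Also $H_+(Y_*,-1)\neq0$. So for a small fixed $\eta>0$,
\begin{equation}\label{peak}
\sup_{|Y-Y_*|\le\eta}|q|=(c_*+o(1))\frac{\varepsilon^d}{|\psi(\varepsilon)|},
\qquad c_*>0.
\end{equation}
Either $\psi$ is flat, or it is asymptotic to a nonzero multiple of a positive
integer power of $\varepsilon$. If $q_0\in\cC$, then $\tau$ and $\psi$ are
analytic, and $\psi$ cannot be flat.

Outside the intervals $|Y-Y_*|\le\eta$, homogeneity gives
$|H(y,s)|\ge c\rho^{mn}$. So for small $\rho$ we have there
$q=CH_+/H+O(\rho^{d+1})$. This is bounded if $d\ge0$. If $d<0$, it is
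$O(\varepsilon^d)$, which is negligible compared with \eqref{peak} whenever a
real root exists. If $d<0$ and there is no real root, its supremum is
$(c+o(1))\varepsilon^d$, with $c=\max_Y|CH_+/H|(Y,-1)$.

Away from $K$ the solution is bounded. Taking the maximum of these finitely
many contributions, we obtain the alternative in (i), provided that
$\|q\|_\infty\ge c\varepsilon^{-2}$. To prove this bound, choose $x_0\in K$
with $m\ge n$. If $m>n$, then $d\le-2$ and we use \eqref{profile}. If $m=n$,
then $d=-1$, there is a real root by Proposition \ref{hermite}(iii), and we use
\eqref{peak} with $\psi=O(\varepsilon)$. Steps 1--3 prove (i) and (ii).

\emph{Step 4: the origin.} Let $0\in K$. If $q_0\in\cE$, then $p<\infty$ by
Step 1. If $q_0\in\cS$, then both $-m$ and $m$ are admissible at $(0,T)$ by
Remark \ref{remsym}. By \eqref{crit}, $\Delta_{2m}(0,T)\ne0$, so again
$p<\infty$. Thus the point has a type. Substituting \eqref{type} into
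$r(x,T)=-\sigma\bar q(-x,T)$ gives $m=n$ and $|C|^2=\sigma m^2$.
\end{proof}

\begin{remark}
In every case $\|q(\cdot,t)\|_\infty\ge c/(T-t)$ for $t$ near $T$. We do not
know whether growth faster than every power actually occurs for some data
outside $\cC$.
\end{remark}

\subsection{Existence of all types and rates}

\begin{theorem}\label{exist}
Let $\sigma=\pm1$ and $A\ge0$.
\begin{enumerate}[(i)]
\item Let $K_0\subset\R$ be a nonempty finite set, symmetric about $0$, with
$0\notin K_0$ if $\sigma=-1$. Assign to each of its points a pair of positive
integers, in such a way that $-x_0$ receives $(n,m)$ if $x_0$ receives $(m,n)$.
Then there is $q_0\in\cS$ whose solution blows up with $K=K_0$ and with these
types.
\item For every integer $\ell\ge2$ there is $q_0\in\cS$ whose solution
satisfies \eqref{rate}.
\end{enumerate}
\end{theorem}

\begin{proof}
We prescribe the singular state at the blow-up time, which we take to be $t=0$,
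and solve backwards.

\emph{Step 1: local models.} By a model we mean an integer $m\ge1$ and an
entire solution $u(y,s)$ of $iu_s+u_{yy}=0$ with two properties: $u(\cdot,0)$
has a zero of finite order $p\ge m$ at $0$, and the determinant $\Delta_m$ of
the pair $(u,0)$ satisfies
\begin{equation}\label{model}
|\Delta_m|\ge c\rho^L\quad\text{for $s\le0$ and small $\rho$, with some $L$.}
\end{equation}

For (i) take $u=c_0e^{y+is}h_{m+n-1}(y+2is,s)$. Then $\Delta_m$ is a multiple
of $e^{m(y+is)}H_{m,n}(y+2is,s)$. For $s=-\varepsilon^2$ the last factor is
$\prod_j(y-2i\varepsilon^2-\varepsilon Y_j)$, where the $Y_j$ are the roots of
$H_{m,n}(\cdot,-1)$. Each factor has modulus at least $c\rho^2$, whether $Y_j$
is real or not, so \eqref{model} holds. At $s=0$ the potential \eqref{nf} is
\[
q=Cy^{n-m-1}e^y,\qquad r=mnC^{-1}y^{m-n-1}e^{-y}.
\]
If $x_0=0$, so that $m=n$ and $\sigma=1$, we choose $c_0$ to make $C=m$. This
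potential then satisfies the reduction.

For (ii) we use $K_0=\{\pm1\}$ and put at $x_0=1$ the model
\[
m=1,\ u=h_1+bh_\ell\quad(\ell\text{ even}),\qquad
m=2,\ u=h_3+bh_{\ell+2}\quad(\ell\text{ odd}).
\]
The types are $(1,1)$ and $(2,2)$. In the notation of Step 3 above,
\[
\Theta=Y+b\varepsilon^{\ell-1}h_\ell(Y,-1)\quad\text{and}\quad
\Theta=Y^4-12-12b\varepsilon^{\ell-1}Z(Y)+O(\varepsilon^{2\ell-2}),
\]
respectively. Here $Z=h_1h_l-2h_2h_{l-1}+h_3h_{l-2}$ at $s=-1$, with
$l=\ell+2$. We have $h_\ell(0,-1)\ne0$ for even $\ell$, and we show below that
the even function $Z$ does not vanish at $12^{1/4}$. So $b$ can be chosen to
make the coefficient of $\varepsilon^{\ell-1}$ nonreal at the real roots of
$\Theta(\cdot,0)$. Then $\psi$ has order exactly $\ell-1$. By \eqref{psi} and
\eqref{peak}, \eqref{model} holds, and the suprema of $|q|$ and $|r|$ have
order $\varepsilon^{-\ell}$.

Let $Y=12^{1/4}$ and $s=-1$. Then $h_2=\sqrt3-i$, which divides $4$, and
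$Yh_3=h_2^2$. Thus
\[
YZ=Y^2h_l-2Yh_2h_{l-1}+h_2^2h_{l-2},\qquad
h_l=\sum_{a+2j=l}\frac{(-i)^jY^a}{a!\,j!}.
\]
In the ring of algebraic integers, $l!\,YZ\equiv Y^{l+2}\pmod l$. So $Z\ne0$ if
$l$ has a prime factor greater than $3$. Otherwise $l$ is a power of $3$ and
$l\ge9$. Extend the $3$-adic valuation to the algebraic numbers, and let
$\varsigma$ denote the sum of digits in base $3$. By Legendre's formula, a term
of $YZ$ with indices $(a,j)$, where $a+2j\in\{l,l-1,l-2\}$, has valuation
$\frac14(2-l)+\frac12(\varsigma(a)+\varsigma(j))$. The minimum is attained only
at $(a,j)=(l,0)$, so again $Z\neq0$.

\emph{Step 2: scattering for the singular state.} Choose a potential $Q$ which
satisfies the reduction and is smooth outside $K_0$. Let it have $q=A\chi$ for
large $|x|$, and let it equal the potential \eqref{nf} of the model at $s=0$
near each $x_0\in K_0$ with $x_0\ge0$. Near such an $x_0$, the matrix $\Pi$ of
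Proposition \ref{pade} is meromorphic in $x$. It maps the solutions of the
$x$-equation for $(u,0)$ to those for $Q$. So the latter continue
meromorphically through $x_0$, and the transfer matrices are entire in $k$.
Near $-x_0$ we use $\Pi^\sharp$. This defines $\Psi_j$, $a_j$, $b_j$, $M_0$ and
$F$, with $x_*>\max K_0$, and \eqref{J0} and \eqref{sym} still hold.

We check the behavior for large $k$. Where a potential is smooth, its
$x$-equation has a formal solution $We^{-ikx\sigma_3}$ with $W=I+O(k^{-1})$.
This solution is unique up to a diagonal factor independent of $x$. Near the
infinity at which it is normalized, each Jost column is a column of such a $W$,
namely of $N_\pm$. As we move away from that infinity, the flow is bounded in
the relevant closed half-plane of $k$. By Duhamel's formula, the column
therefore keeps a complete asymptotic expansion given by a column of $W$. To
cross $x_0$, multiply the column by $\lambda^{\pm m}\Pi^{-1}$, apply the same
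argument to $(u,0)$, and multiply back.

It follows that $a_j\to1$, that $M_0\to I$ for $x\notin K_0$, and that
$b_j=O(k^{-N})$ for all $N$. The derivatives of $a_j$ and $b_j$ grow at most
polynomially on the real axis. By interpolation, the $r_j$ are of Schwartz
class for large $|k|$. Hence the construction of the dressing pair,
Proposition \ref{global}(i) and Remark \ref{remsym} apply without change.

\emph{Step 3: solving backwards.} By \eqref{intrinsic}, the points $(x,0)$ with
$x\notin K_0$ are regular, and the potential there is $Q$. Let $x_0\in K_0$,
$x_0\ge0$. Step 2 shows that $\Pi^{-1}M_0\lambda^{m\sigma_3}\to I$ for $x$ near
$x_0$, including $x=x_0$. So $-m$ is admissible at $(x_0,0)$, and at $t=0$ the
potential of $W_{-m}$ equals the model pair $(u,0)$. Both pairs solve
\eqref{akns}, so they differ by flat functions, and so do their determinants
$\Delta_l$. By \eqref{model}, no point near $(x_0,0)$ with $t<0$ is singular.
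The type and the rate are those of the model. By symmetry, compactness and
Proposition \ref{global}(i), a whole strip $-t_1\le t<0$ is regular. In it,
\eqref{rec} is a smooth solution of \eqref{nnls}.

It remains to show that this solution takes values in $\cS$. For $x\ge X$ and
$-t_1\le t\le0$, the matrix $P$ is bounded on $|k|=R+1$. It satisfies
$P_x=UP-P\tilde U$, where $\tilde U=-ik\sigma_3+\tilde Q$. Together with
\eqref{rec}, this bounds all the $x$-derivatives of $Q$ there by induction. Let
$\phi(x)=\chi(x-X-2)$. Then $\phi r$ solves a linear Schr\"odinger equation
with a smooth compactly supported source, whose potential $2qr$ (cut off to
$x\ge X$) is bounded with all its $x$-derivatives. Such an equation is well
posed in the Schwartz space, and by duality its bounded solutions are unique.
Since $\phi r$ is a Schwartz function at $t=0$, it is one for all
$t\in[-t_1,0]$. The same follows for $\phi(q-A)$, which solves the free
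equation with source $2q^2\phi r$ plus a compactly supported term. The
reduction gives the decay at $-\infty$. We take $q_0=q(\cdot,-t_1)$.
\end{proof}

\subsection{Generic blow-up}

Call a singular point \emph{simple} if it has type $(1,1)$ and
$c=\tau_t(x_0,t_0)$ is not real. Equivalently, $m=1$ in Proposition
\ref{normal}, and $u:\R^2\to\C$ has a nondegenerate zero at the point. Such a
point is isolated in the singular set, and near it
\[
q(x,t)=\frac{C+o(1)}{x-x_0+c\,(t-t_0)},\qquad\Im c\ne0.
\]

\begin{theorem}\label{generic}
The data in $\cS$ for which $T<\infty$ and all points of $K\times\{T\}$ are
simple form a nonempty open set. On this set $T$ is continuous, and
\eqref{rate} holds with $\ell=2$. The remaining data with $T<\infty$ form a
meagre subset of $\cS$.
\end{theorem}

\begin{proof}
The first set is nonempty by the model of type $(1,1)$ in Theorem
\ref{exist}(i), for which $c=2i$. The rate follows from the formula above.

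By Proposition \ref{global}, $T$ is the least positive time of a singular
point. By Proposition \ref{global}(i) and Remark \ref{remsym}, the singular
points with $0\le t\le N$ lie in a compact set, which can be taken the same for
nearby data. Suppose that they are all simple. Then there are finitely many of
them. By (F1), the singular points of nearby data in this strip are close to
them, and the corresponding functions $u$ are $C^1$-close. Nondegenerate zeros
persist and remain nondegenerate. Hence the set $\mathcal G_N$ of data whose
singular points in $\R\times[0,N]$ are all simple is open. Taking $N$ slightly
larger than $T$ proves the openness of the first set and the continuity of $T$.
It remains to show that each $\mathcal G_N$ is dense.

Convolutions with narrow Gaussians are dense in $\cS$; let $q_0$ be one of
them. The functions $q_0^\eta=q_0(\cdot+i\eta)$ belong to $\cS$ for all real
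$\eta$ and tend to $q_0$ as $\eta\to0$. Their Jost matrices are
$\Psi_j(x+i\eta,k)$, so their reflection coefficients are $r_1e^{-2k\eta}$ and
$r_2e^{2k\eta}$. Thus the $r_j$ decay faster than every exponential. For large
$R$, the dressing pair of $q_0$ is therefore holomorphic in the strip
$|\Im x|<1$ and smooth in $t$. By \eqref{intrinsic}, the problem for $q_0^\eta$
at $(x,t)$ is the problem for $q_0$ at $(x+i\eta,t)$.

Propositions \ref{normal} and \ref{taylor} hold, with the same proofs, for $x$
in the strip. Large real $x$ are regular, so the argument of Step 1 in the
proof of Theorem \ref{main} shows that each singular point $(x_0,t_0)$ has a
type $(m,n)$. By Rouch\'e's theorem, $\tau(\cdot,t)$ has $mn$ zeros near $x_0$
when $t$ is near $t_0$. Rescale by $|t-t_0|^{1/2}$ and use Proposition
\ref{hermite}(ii) and \eqref{conj}. For $t\neq t_0$ these zeros are then seen
to be distinct, and to be first order poles of both $q$ and $r$. By Proposition
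\ref{hermite}(i), the product of the two residues at each of them tends to $1$
as $t\to t_0$. At a point of type $(m',n')$ this product is the integer $m'n'$.
So these nearby points have type $(1,1)$. Consequently the points of other
types form a discrete, hence countable, set.

The points of type $(1,1)$ lie on countably many smooth arcs $x=z_l(t)$. By
Sard's theorem, almost every $\eta\in(-1,1)$ is a regular value of all the
functions $\Im z_l$ and is not the imaginary part of a point of another type.
For such $\eta$ all the singular points of $q_0^\eta$ are simple, because
$c=-z_l'(t)$. Thus $q_0$ lies in the closure of $\mathcal G_N$.
\end{proof}

\end{document}
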